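\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\eps}{\varepsilon}

\title{How fast selfishness stops being bad:\\ optimal rates for the price of anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast the price of anarchy (PoA) of a non-atomic congestion game approaches $1$ when the total user volume $T$ grows and may be split arbitrarily among the groups. For polynomial price functions, Wu, M\"ohring and Xu \cite{WMX} proved convergence without a rate. We show that $\PoA=1+O(T^{-1/p^2})$ for polynomials of degree at most $p$, and that this exponent is optimal for every $p\ge1$, see Theorem~\ref{thm:poly}. We then determine, up to a constant factor, the worst-case rate for every finite family of price functions that are constant or regularly varying with positive index, see Theorem~\ref{thm:general}. No differentiability, convexity or comparability is assumed. The rate is given by an explicit formula and is attained on networks whose components have at most three arcs. The result cannot be extended to index zero, since no game with logarithmic prices is slowest, see Theorem~\ref{thm:log}. As applications, we obtain the optimal rates for BPR functions and for prices of the form $x^\beta\ln^\alpha(1+x)$.
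\end{abstract}

\section{Introduction}

\subsection{Motivation}
Route guidance and tolls can only recover the part of the travel time that is lost through selfish route choice. In heavy traffic, this part is known to become negligible for all the usual latency functions. A limit theorem, however, does not say how the loss shrinks when the traffic doubles. Moreover, real demand does not grow evenly: some origin-destination (OD) pairs grow much faster than others. We therefore ask for the best rate of convergence that holds for every pattern of growth.

\subsection{The static model}
We use non-atomic congestion games (NCGs) in the form of \cite{WMX}. Users belong to finitely many groups. Each user picks one strategy of his or her group, a strategy consumes fixed amounts of resources, and the price of a resource is a function of its total consumption. In a \emph{routing game}, the resources are arcs, the groups are OD pairs and the strategies are paths. We keep the game fixed and vary the vector $d$ of user volumes, whose total is $T(d)$.

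\subsection{Selfish user behavior}
Selfish users settle in a Wardrop equilibrium \cite{Wardrop}. The ratio of its cost to the least possible cost is the price of anarchy \cite{KP}. Its worst case over all games is $4/3$ for affine prices \cite{RT} and grows without bound with the degree of polynomial prices \cite{Roughgarden}. These worst cases require the volume to be tuned to the price functions, and they do not describe a fixed game under growing volume.

\subsection{The state of the art}
Colini-Baldeschi et al.\ \cite{CCS,CCMS} began the limit analysis of the PoA. They proved convergence to $1$ under restrictions on the growth of the volumes. For polynomial prices they also obtained a power law, provided that the proportions $d_k/T(d)$ are fixed \cite{CCMS}.

Wu, M\"ohring and Xu \cite[Theorem~2]{WMX} removed all restrictions on the volumes: every NCG with polynomial prices is \emph{asymptotically well designed}, i.e., $\PoA(d)\to1$ as $T(d)\to\infty$. They proved the same for convex, differentiable and mutually comparable regularly varying prices \cite[Theorem~3]{WMX}. Wu et al.\ \cite{WMCX} extended this to all regularly varying prices. These proofs pass to subsequences and limit games and give no rate.

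Rates for arbitrary volume vectors are known in special cases. For Bureau of Public Roads (BPR) functions of degree $\beta$, O'Hare et al.\ \cite{OHare} conjectured $\PoA=1+O(T^{-2\beta})$. Wu et al.\ \cite{WMCX} proved $1+o(T^{-\beta})$ and found volume sequences for which the PoA is $1+\Theta(T^{-\theta})$ with $\beta+1\le\theta<2\beta$. For multiples of $x^\beta\ln^\alpha(1+x)$, Wu and M\"ohring \cite{WM} proved $1+O((\ln T)^{-1/2})$, and they noted that rates for general regularly varying prices are missing. Other recent work concerns the regularity of the PoA at finite volumes \cite{CDS,WSW}. To our knowledge, no rate valid for all volume vectors was known even for polynomials of different degrees.

\subsection{Our main result}
Theorem~\ref{thm:poly} turns the main theorem of \cite{WMX} into an optimal quantitative statement. For polynomial prices of degree at most $p$,
\[
\PoA(d)=1+O\big(T(d)^{-1/p^2}\big)
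\]
uniformly in $d$, and two groups and three resources suffice to attain this order. The proof is short and uses neither subsequences nor an induction over the groups.

Theorem~\ref{thm:general} answers the same question for every finite family of prices that are constant or regularly varying with positive index. This covers all the prices in Theorems~2 and~3 of \cite{WMX}. The worst-case rate is read off from pairs of functions in the family, and it is attained on triangles and parallel arcs. In this sense the rate, like the worst-case PoA in \cite{Roughgarden}, does not depend on the network topology. Theorem~\ref{thm:log} shows that the restriction to positive index cannot be removed.

For BPR functions, the optimal uniform rate is $T^{-\min\{\beta+1,2\beta\}}$, and the law of O'Hare et al.\ does hold when all volumes are scaled by a common factor, see Theorem~\ref{thm:bpr}. For $x^\beta\ln^\alpha(1+x)$ with $\alpha,\beta>0$, the optimal rate is $(\ln T)^{-4}$, see Corollary~\ref{cor:logpoly}.

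\subsection{The structure of the paper}
Section~\ref{sec:model} fixes the model. Section~\ref{sec:results} presents the results and the lemmas behind them, and Section~\ref{sec:conclusion} concludes. The longer proofs are in the Appendix.

\section{The Model}\label{sec:model}

An NCG $\Gamma$ consists of the following data.
\begin{itemize}
\item A finite set $\K$ of groups and a finite set $A$ of resources.
\item Disjoint, finite, non-empty strategy sets $\S_k$, $k\in\K$, with union $\S$.
\item The amounts $r(a,s)\ge0$ of resource $a$ used by strategy $s$.
\item Continuous non-decreasing price functions $\tau_a:[0,\infty)\to[0,\infty)$.
\end{itemize}
As in \cite{WMX}, no strategy is free: for each $s\in\S$, there is an $a\in A$ with $r(a,s)>0$ and $\tau_a\not\equiv0$. We delete resources whose price is identically zero.

A user volume vector $d=(d_k)_{k\in\K}\ge0$ has total $T(d)=\sum_kd_k$. A profile $f=(f_s)_{s\in\S}\ge0$ is \emph{feasible} if $\sum_{s\in\S_k}f_s=d_k$ for all $k$. Its \emph{loads} and its \emph{total cost} are
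\[
f_a=\sum_{s\in\S}r(a,s)f_s,\qquad C(f)=\sum_{a\in A}f_a\,\tau_a(f_a).
\]
A system optimum (SO) profile $f^*$ minimizes $C$. In a Nash equilibrium (NE) profile $\tilde f$, or Wardrop equilibrium, each group uses only strategies $s$ that minimize $\sum_ar(a,s)\tau_a(\tilde f_a)$. Equivalently,
\begin{equation}\label{eq:VI}
\sum_{a\in A}\tau_a(\tilde f_a)(f_a-\tilde f_a)\ge0\quad\text{for all feasible }f.
\end{equation}
The NE profiles are the minimizers of $\sum_a\int_0^{f_a}\tau_a$, and they all have the same cost \cite{BMW}. We put
\[
\PoA(d)=\frac{C(\tilde f)}{C(f^*)},\qquad \Gap(d)=C(\tilde f)-C(f^*),
\]
and measure the speed of convergence by
\[
\R_\Gamma(T)=\sup\{\PoA(d)-1:\ T(d)\ge T\}.
\]

The letters $K$ and $\kappa$ denote positive constants that may change from line to line. They may depend on the game or on the family of prices, but never on $d$. The same holds for the constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$.

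\section{The optimal rate: a general discussion}\label{sec:results}

\subsection{Conformal decomposition}

The asymptotic decomposition of \cite{WMX} partitions the groups. We instead decompose the difference of two profiles into moves from a fixed finite list. This is the classical conformal decomposition \cite{Rockafellar}, which is also used in proximity results for separable convex programs \cite{HS}.

\begin{lma}\label{lma:conformal}
For every NCG there is a finite set $\D$ of vectors $g$, with coordinates indexed by $\S$ and $A$, that has the following property. Let $d$ be arbitrary and put $\Delta_a=f^*_a-\tilde f_a$. Then there are a subset $\D'\subseteq\D$ and numbers $t_g>0$ such that, for all $a\in A$,
\begin{equation}\label{eq:conformal}
\Delta_a=\sum_{g\in\D'}t_gg_a,\qquad |\Delta_a|=\sum_{g\in\D'}t_g|g_a|,
\end{equation}
and each $g\in\D'$ satisfies $\tilde f_a+t_gg_a\ge0$ for all $a$ and
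\begin{equation}\label{eq:VIg}
\sum_{a\in A}\tau_a(\tilde f_a)\,g_a\ge0.
\end{equation}
\end{lma}
\begin{proof}
Consider the linear space of all $g$ with $\sum_{s\in\S_k}g_s=0$ for all $k$ and $g_a=\sum_sr(a,s)g_s$ for all $a$. Its intersection with a closed orthant is a polyhedral cone and so has finitely many generators. Let $\D$ consist of these generators, over all orthants. The vector $f^*-\tilde f$ is a positive combination of generators from one orthant. There is no cancellation in this sum, which gives \eqref{eq:conformal}. Each coordinate of $\tilde f+t_gg$ lies between those of $\tilde f$ and $f^*$. Hence this profile is feasible, and \eqref{eq:VI} gives \eqref{eq:VIg}.
\end{proof}

\subsection{The optimal rate for polynomial price functions}

We begin with an example that shows how slow the convergence can be.

\begin{example}\label{ex:poly}
Let $p\ge1$ be an integer and let $n$ be large. Group~1 has volume $n^{p^2}$ and a single arc of price $1$. Group~2 has volume $n^p+n^{p-1}$ and two parallel arcs with prices $x^{p-1}$ and $y^p$. The loads $x=n^p$ and $y=n^{p-1}$ form an NE. Both $T(d)$ and $C(\tilde f)$ lie between $n^{p^2}$ and $3n^{p^2}$. Moving the amount $\theta y$ from the second arc to the first changes the cost by
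\[
n^{p^2-1}\big((1-\theta)^{p+1}-1+p\theta+O(1/n)\big).
\]
For a small fixed $\theta>0$, the bracket tends to a negative constant. So $\PoA(d)-1=\Omega(1/n)$, and $\R_\Gamma(T)=\Omega(T^{-1/p^2})$.
\end{example}

Group~1 inflates the total volume without changing the order of the total cost. Theorem~\ref{thm:poly} states that nothing worse can happen.

\begin{thm}\label{thm:poly}
Let $p\ge1$, and let $\Gamma$ be an NCG whose price functions are polynomials of degree at most $p$ that are non-negative and non-decreasing on $[0,\infty)$. Then, for all $d$,
\[
\Gap(d)\le K\big(1+C(\tilde f)\big)^{1-1/p^2},
\]
and consequently $\R_\Gamma(T)=O(T^{-1/p^2})$. The game in Example~\ref{ex:poly} has $\R_\Gamma(T)=\Theta(T^{-1/p^2})$.
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

The polynomials may have negative coefficients. The exponent does not depend on the number of groups or resources.

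\subsection{A further extension: regularly varying price functions}

An eventually positive function $\tau$ is \emph{regularly varying with index} $\rho$ if $\tau(\theta x)/\tau(x)\to\theta^\rho$ as $x\to\infty$ for all $\theta>0$. For the monotone functions considered here, this implies $\ln\tau(x)/\ln x\to\rho$, see \cite{BGT}.

\begin{definition}
A finite non-empty set $\F$ of price functions is \emph{admissible} if each member is a positive constant or is regularly varying with positive index. An NCG is a \emph{game over} $\F$ if each of its price functions is a non-negative linear combination of members of $\F$.
\end{definition}

For $\tau\in\F$, let $h_\tau(x)=x\tau(x)$ be the total cost of a resource with load $x$. Let $\hat h_\tau$ be the largest convex function below $h_\tau$ on $[0,\infty)$, and let $m_\tau$ be the right derivative of $\hat h_\tau$. We define the \emph{convexity defect} and the \emph{markup} by
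\[
e_\tau(x)=h_\tau(x)-\hat h_\tau(x),\qquad \lambda_\tau(x)=\frac{m_\tau(x)}{\tau(x)}.
\]
A constant function has $e_\tau=0$ and $\lambda_\tau=1$. Fix any $x_0>0$ such that $\tau(x_0)>0$ for all $\tau\in\F$.

\begin{definition}\label{def:modulus}
For $N>0$, let
\begin{equation}\label{eq:E}
E(N)=1+\sup\left\{e_\tau(x)+\frac{\big(\lambda_\tau(x)-\lambda_\sigma(y)\big)^2\,\tau(x)^2}{\tau(x)/x+\sigma(y)/y}\right\}.
\end{equation}
The supremum is over all $\tau,\sigma\in\F$ and $x,y\ge x_0$ with $\tau(x)\le\sigma(y)$, $h_\tau(x)\le N$ and $h_\sigma(y)\le N$, and $\sup\emptyset=0$. Put
\[
\omega(M)=\sup_{N\ge M}\frac{E(N)}{N},\qquad \mu(T)=T\cdot\min_{\tau\in\F}\tau(T).
\]
\end{definition}

The fraction in \eqref{eq:E} has a simple meaning. Users compare prices, whereas a planner compares marginal costs, so the two disagree when the markups differ. The numerator is the square of this disagreement, and the denominator is the order of the curvature that limits the gain from exploiting it. We denote the fraction by $Q$. Note that
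\begin{equation}\label{eq:Q}
Q\le\big(\lambda_\tau(x)-\lambda_\sigma(y)\big)^2\min\Big\{h_\tau(x),\ \frac{\tau(x)^2}{\sigma(y)^2}\,h_\sigma(y)\Big\}\le2Q.
\end{equation}

\begin{lma}\label{lma:basic}
Let $\F$ be admissible and let $\tau\in\F$ have index $\rho>0$.
\begin{itemize}
\item[$a)$] $e_\tau(x)/h_\tau(x)\to0$ and $\lambda_\tau(x)\to1+\rho$ as $x\to\infty$.
\item[$b)$] If $x$ is large and $e_\tau(x)>0$, then there are $z_1,z_2$ with $x/2\le z_1<x<z_2\le2x$ such that $\hat h_\tau$ is affine on $[z_1,z_2]$ and $e_\tau(z_1)=e_\tau(z_2)=0$.
\item[$c)$] If $z$ is large and $z\le z'\le4z$, then
\[
\kappa\,\frac{\tau(z)}{z}(z'-z)-\frac{e_\tau(z)}{z}\le\tau(z')-\tau(z)\le K\,\frac{\tau(z)}{z}(z'-z)+\frac{e_\tau(z')}{z}.
\]
\end{itemize}
Moreover, $\omega(M)\to0$ as $M\to\infty$.
\end{lma}
\begin{proof}
See the Appendix.
\end{proof}

By $a)$, there is a constant $\Lambda\ge1$ with $0\le\lambda_\tau(x)\le\Lambda$ for all $\tau\in\F$ and $x\ge x_0$. By $b)$, if $h_\tau$ is eventually convex and differentiable, then $e_\tau(x)=0$ and $\lambda_\tau(x)=1+x\tau'(x)/\tau(x)$ for large $x$.

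The upper bound sums one inequality per resource, as in the worst-case analysis of \cite{CSS}. Lemma~\ref{lma:upper} provides this inequality. It gives every resource a surrogate markup $\ell$ and a tolerance $\delta$ that is large enough to absorb all differences between the markups.

\begin{lma}\label{lma:upper}
Let $\F$ be admissible. There is a constant $K_0$, and for each $L\ge1$ a constant $K_L$, with the following property. Let $M>0$ and $\eps=E(K_0M)$. Then one can assign numbers $\ell_\tau(x)\ge0$ and $\delta_\tau(x)\ge0$ to all $\tau\in\F$ and $x\ge0$ with $h_\tau(x)\le M$ such that
\begin{equation}\label{eq:growth}
h_\tau(z)-h_\tau(x)\ge\ell_\tau(x)\tau(x)(z-x)+L\,\delta_\tau(x)|z-x|-K_L\eps
\end{equation}
for all $z\ge0$, and
\begin{equation}\label{eq:compat}
|\ell_\tau(x)-\ell_\sigma(y)|\,\tau(x)\le K_0\big(\delta_\tau(x)+\delta_\sigma(y)\big)\quad\text{whenever }\tau(x)\le\sigma(y).
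\end{equation}
\end{lma}
\begin{proof}
See the Appendix.
\end{proof}

The lower bound uses finitely many \emph{test games}.
\begin{itemize}
\item For each $\sigma\in\F$, we take one OD pair with two parallel arcs of price $\sigma$.
\item For each $\sigma,\tau\in\F$, we take the \emph{triangle} on the nodes $1,2,3$. Its arcs $(1,3)$ and $(1,2)$ have price $\sigma$, its arc $(2,3)$ has price $\tau$, and its OD pairs are $(1,3)$, $(1,2)$ and $(2,3)$.
\end{itemize}
Let $G(N)$ be the supremum of $\Gap(d)$ over all test games and all $d$ with $C(\tilde f)\le N$.

\begin{lma}\label{lma:lower}
For each admissible $\F$ there are constants $K,K_1$ such that $E(N)\le K\big(1+G(K_1N)\big)$ for all $N>0$.
\end{lma}
\begin{proof}
See the Appendix.
\end{proof}

The idea is that a small gap on all triangles makes the marginal cost an almost additive function of the price, and therefore an almost linear one. This is a variant of the stability of Cauchy's equation \cite{Hyers}. The treatment of the convexity defect is the standard argument for approximately midpoint convex functions, cf.\ \cite{NN}. We give both arguments in full.

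\begin{thm}\label{thm:general}
Let $\F$ be admissible.
\begin{itemize}
\item[$a)$] Every game $\Gamma$ over $\F$ satisfies $\PoA(d)=1+O\big(\omega(C(\tilde f))\big)$ as $T(d)\to\infty$, and
\[
\R_\Gamma(T)=O\big(\omega(\mu(T))\big).
\]
\item[$b)$] Suppose that the members of $\F$ are not all multiples of one function $x^\rho$, $\rho\ge0$. Then there is a routing game $\Gamma$ over $\F$, each of whose components has at most three arcs, such that
\[
\R_\Gamma(T)=\Theta\big(\omega(\mu(T))\big).
\]
\end{itemize}
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

In the case excluded in $b)$, the cost $C$ is a multiple of $\sum_a\int_0^{f_a}\tau_a$, so every game over $\F$ has $\PoA\equiv1$. In all other cases, we call $\omega(\mu(T))$ the \emph{optimal rate} of $\F$.

\subsection{Explicit rates}

Theorem~\ref{thm:general} reduces the search for a rate to a calculation with two functions. Our first application refines Theorem~\ref{thm:poly} for non-negative coefficients and allows real exponents.

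\begin{corollary}\label{cor:monomials}
Let $P\subset[0,\infty)$ be finite with $|P|\ge2$, and put
\[
\gamma(P)=\min_{q,q'\in P,\ q<q'}\ \frac{q'-q}{q+1}\cdot\min\Big\{\frac1{q'},\ \frac2{q'+1}\Big\}.
\]
The family $\{x^q:q\in P\}$ has $\omega(M)=\Theta(M^{-\gamma(P)})$, and its optimal rate is $T^{-(1+\min P)\gamma(P)}$.
\end{corollary}

\begin{corollary}\label{cor:logpoly}
For $\alpha,\beta>0$, the optimal rate of $\{x^\beta\ln^\alpha(1+x)\}$ is $(\ln T)^{-4}$.
\end{corollary}
\begin{proof}[Proof of Corollaries~\ref{cor:monomials} and~\ref{cor:logpoly}]
See the Appendix.
\end{proof}

Theorem~\ref{thm:bpr} closes the gap between the upper bound $o(T^{-\beta})$ and the examples of \cite{WMCX}. Those examples already attain the exponent $\beta+1$ when $\beta>1$.

\begin{thm}\label{thm:bpr}
Let $\beta>0$, and let $\Gamma$ have the prices $\tau_a(x)=\alpha_a+b_ax^\beta$ with $\alpha_a\ge0$ and $b_a>0$.
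\begin{itemize}
\item[$a)$] $\R_\Gamma(T)=O\big(T^{-\min\{\beta+1,\,2\beta\}}\big)$.
\item[$b)$] For each fixed $d^0\ne0$, we have $\PoA(Td^0)=1+O(T^{-2\beta})$ as $T\to\infty$.
\end{itemize}
Both exponents are optimal for every $\beta>0$.
\end{thm}
\begin{proof}
See the Appendix.
\end{proof}

\subsection{Slowly varying price functions}

Games with regularly varying prices of index zero are still asymptotically well designed \cite{WMCX}. One might therefore expect Theorem~\ref{thm:general} to extend to them, perhaps with another formula for the rate. This is false, because such a family need not have a slowest game.

\begin{thm}\label{thm:log}
Consider the games whose prices are multiples of $\ln(1+x)$. Each of them has $\R_\Gamma(T)=O(T^{-\gamma})$ for some $\gamma=\gamma(\Gamma)>0$. For each $\gamma>0$, one of them, with two parallel arcs, has $T^{\gamma}\R_\Gamma(T)\to\infty$.
\end{thm}
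\begin{proof}
See the Appendix.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined how fast selfish behavior becomes efficient when the volumes grow in an arbitrary way. For polynomials of degree at most $p$, the optimal rate is $T^{-1/p^2}$. For an admissible family, it is $\omega(\mu(T))$, and components with three arcs attain it. The guarantee can be weak: for quartic polynomials it is only $T^{-1/16}$, compared with $T^{-5}$ for quartic BPR functions.

These are worst-case rates for a family of prices. A particular game may converge faster, and we do not determine its exact rate. The constants depend on the game through its coefficients and the set $\D$. For general non-constant prices of index zero we give no rate, and Theorem~\ref{thm:log} shows that a sharp one would have to depend on the game.

\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:poly}}
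\begin{proof}
Let $\tau$ be a price polynomial of degree $\rho\ge1$ and put $h(x)=x\tau(x)$. We claim that, for all $x,z\ge0$,
\begin{equation}\label{eq:polygrowth}
h(z)-h(x)\ge(\rho+1)\tau(x)(z-x)+\kappa|z-x|^{\rho+1}-K(1+x)^{\rho-1}.
\end{equation}
Write $\tau(x)=bx^\rho+\psi(x)$ with $b>0$ and $\deg\psi<\rho$, and let $t=|z-x|$. By homogeneity and compactness,
\[
b\big(z^{\rho+1}-x^{\rho+1}-(\rho+1)x^\rho(z-x)\big)\ge\kappa t^2(x+t)^{\rho-1}.
\]
The lower-order terms satisfy
\[
|z\psi(z)-x\psi(x)-(\rho+1)\psi(x)(z-x)|\le Kt(1+x+t)^{\rho-1}.
\]
If $t$ exceeds a suitable constant, the second bound is at most half of the first. Otherwise it is $O((1+x)^{\rho-1})$. This proves \eqref{eq:polygrowth}. For $\rho=0$, we simply have $h(z)-h(x)=\tau(x)(z-x)$.

Let $\rho_a$ be the degree of $\tau_a$, and put $v_a=\tau_a(\tilde f_a)$ and $N=1+C(\tilde f)$. Since $\tilde f_av_a\le N$,
\[
1+\tilde f_a\le KN^{1/(\rho_a+1)},\qquad v_a\le KN^{\rho_a/(\rho_a+1)}.
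\]
We sum \eqref{eq:polygrowth} over the resources and use $2/(p+1)\ge1/p^2$ to obtain
\begin{equation}\label{eq:polysum}
-\Gap(d)\ge\sum_a(\rho_a+1)v_a\Delta_a+\kappa\sum_{a:\rho_a\ge1}|\Delta_a|^{\rho_a+1}-KN^{1-1/p^2}.
\end{equation}

Now apply Lemma~\ref{lma:conformal}. Consider a $g\in\D'$ that changes some load. Let $a^*$ have the largest degree $\rho$ among the resources with $g_a\ne0$. By \eqref{eq:VIg},
\[
\sum_a(\rho_a+1)v_ag_a\ge\sum_{a:\rho_a<\rho}(\rho_a-\rho)v_ag_a.
\]
The right side is $0$ if $\rho=0$, and it is at least $-KN^{(\rho-1)/\rho}$ if $\rho\ge1$. Moreover, $t_g\le K|\Delta_{a^*}|$ by \eqref{eq:conformal}. Multiplying by $t_g$ and summing over the finite set $\D'$ gives
\[
\sum_a(\rho_a+1)v_a\Delta_a\ge-K\sum_{a:\rho_a\ge1}N^{(\rho_a-1)/\rho_a}|\Delta_a|.
\]
For $1\le\rho\le p$,
\[
\max_{t\ge0}\big(KN^{(\rho-1)/\rho}\,t-\kappa t^{\rho+1}\big)=O\big(N^{(\rho-1)(\rho+1)/\rho^2}\big)=O\big(N^{1-1/p^2}\big).
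\]
So \eqref{eq:polysum} yields $\Gap(d)\le KN^{1-1/p^2}$.

Some strategy carries a volume of at least $T(d)/|\S|$, and it is not free. Hence $C(\tilde f)\ge\kappa T(d)$ for large $T(d)$, and $\Gap(d)/C(\tilde f)=O(T(d)^{-1/p^2})$. This gives the bound on $\R_\Gamma$. The matching lower bound was shown in Example~\ref{ex:poly}.
\end{proof}

\subsection*{Proof of Lemma~\ref{lma:basic}}
\begin{proof}
We omit the subscript $\tau$. Since $0\le\hat h\le h$ and $h(0)=0$, the function $\hat h$ is continuous and non-decreasing.

\textbf{For $a)$:} Fix $\eta\in(0,1)$ and $B$ with $B^\rho>1+\rho$. The non-decreasing functions $\theta\mapsto h(\theta x)/h(x)$ converge pointwise to the continuous function $\theta^{1+\rho}$, and hence uniformly on $[0,B]$. For $\theta\ge B$ and large $x$, we have $h(\theta x)/h(x)\ge\theta\,\tau(Bx)/\tau(x)\ge(1+\rho)\theta$. So, for large $x$,
\[
h(\theta x)\ge h(x)\big(1-\eta+(1+\rho)(\theta-1)\big)\quad\text{for all }\theta\ge0.
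\]
The right side is affine in $\theta$, and thus $\hat h(x)\ge(1-\eta)h(x)$. This proves $\hat h(x)/h(x)\to1$. By convexity, $m(x)$ lies between the quotients $(\hat h(\theta x)-\hat h(x))/((\theta-1)x)$ for $\theta<1$ and for $\theta>1$. After division by $\tau(x)$, these tend to $(\theta^{1+\rho}-1)/(\theta-1)$. Letting $\theta\to1$ gives $\lambda(x)\to1+\rho$.

\textbf{For $b)$:} The convex envelope is affine on each component $(z_1,z_2)$ of the open set $\{e>0\}$. By $a)$, $m(x/2)<m(x)<m(2x)$ for large $x$. So the component of $x$ lies in $[x/2,2x]$.

\textbf{For $c)$:} The function $\hat h(z)/z$ is locally Lipschitz. Its right derivative $(m(z)-\hat h(z)/z)/z$ is asymptotic to $\rho\,\tau(z)/z$ by $a)$. Integrate this derivative and use $\tau(z)=\hat h(z)/z+e(z)/z$.

It remains to prove $E(N)=o(N)$. The term $e_\tau(x)$ is $o(N)$ by $a)$. Suppose that $Q\ge\kappa N$ along a sequence $N\to\infty$, with $\tau$ and $\sigma$ fixed. By \eqref{eq:Q}, both $h_\tau(x)$ and $h_\sigma(y)$ are $\Theta(N)$, and $\tau(x)=\Theta(\sigma(y))$. Hence $x=\Theta(y)\to\infty$, and $\tau(x)=\Theta(\sigma(x))$ along the sequence. So $\tau$ and $\sigma$ have the same index, where constants have index $0$. Then $\lambda_\tau(x)-\lambda_\sigma(y)\to0$, and \eqref{eq:Q} gives $Q=o(N)$, a contradiction.
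\end{proof}

\subsection*{Proof of Lemma~\ref{lma:upper}}
\begin{proof}
Choose $K_0\ge\max\{2,\Lambda\}$ such that $h_\tau(2x)\le K_0h_\tau(x)$ for all $\tau\in\F$ and $x\ge x_0$. Let $H\ge1$ be a large constant that depends on $L$. For non-constant $\tau$, define $\bar x_\tau$ by $h_\tau(\bar x_\tau)=H\eps$. Since $\eps\ge1$, we can make $\bar x_\tau$ as large as we wish by the choice of $H$. We distinguish three types of pairs $(\tau,x)$.
\begin{itemize}
\item \emph{Constant:} $\tau$ is constant. Put $\ell=1$ and $\delta=0$.
\item \emph{Light:} $\tau$ is not constant and $x<\bar x_\tau$. Put $\ell=1$ and $\delta=\tau(\bar x_\tau)$.
\item \emph{Heavy:} $\tau$ is not constant and $x\ge\bar x_\tau$. Put $\ell=\lambda_\tau(x)$ and $\delta=\sqrt{\eps\tau(x)/x}$.
\end{itemize}

\textbf{Proof of \eqref{eq:compat}.} The left side is at most $\Lambda\tau(x)\le\Lambda\sigma(y)$. This settles the case that one pair is light, since the price of a light pair is at most its $\delta$. The case of two constant pairs is trivial. For two heavy pairs, the claim follows from $Q\le\eps$. If $H$ is large, heavy prices exceed all constants in $\F$, so it is impossible that $(\tau,x)$ is heavy and $\sigma$ is constant.

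Finally, let $\tau\equiv v$ and let $(\sigma,y)$ be heavy. Then $M\ge H$, so $x'=M/v\ge x_0$. Also $v/x'=v^2/M\le\sigma(y)^2/h_\sigma(y)=\sigma(y)/y$. Applying \eqref{eq:E} to $(\tau,x')$ and $(\sigma,y)$ gives $|1-\lambda_\sigma(y)|\,v\le\sqrt2\,\delta_\sigma(y)$.

\textbf{Proof of \eqref{eq:growth}.} We omit the subscript $\tau$. The constant case is trivial.

Let $(\tau,x)$ be light. Choose $B$ with $B^\rho>L+1$ for all positive indices $\rho$ in $\F$. For large $H$, we have $\tau(B\bar x)\ge(L+1)\delta$, and so $h(z)\ge(L+1)\delta(z-B\bar x)$ for all $z\ge0$. Therefore
\begin{align*}
h(z)-h(x)-\tau(x)(z-x)-L\delta|z-x|&\ge h(z)-(L+1)\delta z-L\delta\bar x\\
&\ge-\big((L+1)B+L\big)\delta\bar x.
\end{align*}
This suffices because $\delta\bar x=H\eps$.

Let $(\tau,x)$ be heavy and put $\nu=\tau(x)/x$, so that $\delta^2=\eps\nu$. Consider $x/2\le z\le z'\le2x$. Both loads have cost at most $K_0M$. Hence \eqref{eq:E} gives $e(z)\le\eps$ and $|\lambda(z')-\lambda(z)|\,\tau(z)\le K\delta$. Since $\eps/x=\delta\sqrt{\eps/h(x)}\le\delta$, Lemma~\ref{lma:basic}~$c)$ gives $\tau(z')-\tau(z)\ge\kappa\nu(z'-z)-2\delta$. As $\lambda(z')\ge1$ for large loads,
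\begin{align*}
m(z')-m(z)&=\lambda(z')\big(\tau(z')-\tau(z)\big)+\big(\lambda(z')-\lambda(z)\big)\tau(z)\\
&\ge\kappa\nu(z'-z)-K\delta.
\end{align*}
Here $\kappa$ and $K$ do not depend on $L$ or $H$. Put $L'=(L+K)/\kappa$ and $t=L'\delta/\nu$. Then $t\le L'x/\sqrt H\le x/2$ if $H\ge4L'^2$. So both $m(x+t)-m(x)$ and $m(x)-m(x-t)$ are at least $L\delta$. Since $m$ is non-decreasing, integration gives, for all $z\ge0$,
\[
\hat h(z)-\hat h(x)-m(x)(z-x)\ge L\delta\big(|z-x|-t\big)=L\delta|z-x|-LL'\eps.
\]
Now \eqref{eq:growth} follows from $h(z)\ge\hat h(z)$ and $h(x)\le\hat h(x)+\eps$.
\end{proof}

\subsection*{Proof of Lemma~\ref{lma:lower}}
\begin{proof}
Choose $B\ge2$ such that $\sigma(y/B)<\sigma(y)/2$ and $\sigma(By)>4\sigma(y)$ for all non-constant $\sigma\in\F$ and all large $y$. Choose $K_1$ such that $3h_\tau(4Bx)\le K_1h_\tau(x)$ for all $\tau\in\F$ and $x\ge x_0$. Put $\eps=1+G(K_1N)$.

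Fix $(\tau,x)$ and $(\sigma,y)$ as in Definition~\ref{def:modulus}. We must show that $e_\tau(x)$ and $Q$ are $O(\eps)$. Each NE used below has at most three arcs, and each arc has price $\tau$ and load at most $4Bx$, or price $\sigma$ and load at most $4By$. So its cost is at most $K_1N$, and no feasible profile improves on it by more than $\eps$.

\textbf{Step 1: the convexity defect.} We claim that $e_\tau(z)\le\eps$ for all large $z\le2Bx$. Suppose that $e_\tau(z)>0$, and take $z_1,z_2$ from Lemma~\ref{lma:basic}~$b)$. Let $z^*$ maximize $e_\tau$ on $[z_1,z_2]$, and let $t^*$ be its distance to the nearer endpoint. On two parallel arcs of price $\tau$, the loads $(z^*,z^*)$ form an NE. Since $\hat h_\tau$ is affine on $[z_1,z_2]$, moving the amount $t^*$ saves
\[
2e_\tau(z^*)-e_\tau(z^*-t^*)-e_\tau(z^*+t^*)\ge e_\tau(z^*)\ge e_\tau(z).
\]
This proves the claim. In the same way, $e_\sigma(z)\le\eps$ for all large $z\le2By$. Since $e_\tau$ is bounded on bounded sets, $e_\tau(x)=O(\eps)$ in any case.

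\textbf{Step 2: prices as coordinates.} Put
\[
v=\tau(x),\quad u=\sigma(y),\quad \nu=\frac vx+\frac uy,\quad \delta=\sqrt{\eps\nu},\quad t=\frac{\eps}{\delta}=\frac{\delta}{\nu}.
\]
The bound $Q=O(\eps)$ is equivalent to
\begin{equation}\label{eq:goal}
|\lambda_\tau(x)-\lambda_\sigma(y)|\,v=O(\delta).
\end{equation}
Let $H\ge2B$ be a large constant. If $v\le H\delta$, then \eqref{eq:goal} is trivial. So assume $v>H\delta$. Then $t<\min\{x,y\}/H$, and both $vx$ and $uy$ exceed $H^2\delta t=H^2\eps$. In particular, $x$ and $y$ are large. If $\sigma$ is constant, then so is $\tau$, because $v\le u$, and \eqref{eq:goal} is again trivial. So assume that $\sigma$ is not constant.

By Step~1 and Lemma~\ref{lma:basic}~$c)$, there is a constant $K_2$, independent of $H$, with the following property. Changing a load by $t$ changes the price by less than $\eta:=K_2\delta$, both for $\tau$ within $[x/2,2x]$ and for $\sigma$ within $[y/(2B),2By]$. We take $H\ge4K_2$, so that $\eta\le v/4\le u/4$.

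For $w\in[u/2,4u]$, let $\xi(w)$ be the smallest load with $\sigma(\xi(w))=w$. It lies in $[y/B,By]$. The function $\varphi(w)=m_\sigma(\xi(w))$ is non-decreasing and takes values in $[0,4\Lambda u]$. By the choice of $\eta$,
\begin{equation}\label{eq:shift}
\varphi(w-\eta)\le m_\sigma(\xi(w)-t),\qquad m_\sigma(\xi(w)+t)\le\varphi(w+\eta),
\end{equation}
as long as $w\pm\eta\in[u/2,4u]$. All arguments of $\varphi$ below lie in this interval.

\textbf{Step 3: triangles.} Let $w\in[u,2u]$ and $x'\in\{x-t,x+t\}$. Put $y_2=\xi(w)$ and $y_1=\xi(w+\tau(x'))$. In the triangle, let OD pair $(1,3)$ send $y_1$ along its direct arc and $t$ through node $2$. Give the other two OD pairs the volumes $y_2-t\ge0$ and $x'-t\ge0$. The arc loads are then $y_1$, $y_2$ and $x'$. Both paths from $1$ to $3$ have the same price, so this is an NE.

Take $x'=x+t$ and move the amount $t$ to the direct arc. This saves at most $\eps$. By Step~1, replacing $h$ by $\hat h$ costs at most another $3\eps$. Hence
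\[
\hat h_\tau(x+t)-\hat h_\tau(x)\le\big[\hat h_\sigma(y_1+t)-\hat h_\sigma(y_1)\big]-\big[\hat h_\sigma(y_2)-\hat h_\sigma(y_2-t)\big]+4\eps.
\]
Dividing by $t$ and using convexity, we get $m_\tau(x)\le m_\sigma(y_1+t)-m_\sigma(y_2-t)+4\delta$. With $x'=x-t$ and the opposite move, we get in the same way $m_\tau(x)\ge m_\sigma(y_1-t)-m_\sigma(y_2+t)-4\delta$. Since $|\tau(x')-v|<\eta$, \eqref{eq:shift} now yields
\begin{equation}\label{eq:sandwich}
\begin{split}
m_\tau(x)&\le\varphi(w+v+2\eta)-\varphi(w-\eta)+4\delta,\\
m_\tau(x)&\ge\varphi(w+v-2\eta)-\varphi(w+\eta)-4\delta
\end{split}
\end{equation}
for all $w\in[u,2u]$. We can repeat the argument on the triangle whose three arcs all have price $\sigma$, with the same $t$, $\delta$ and $\eta$. So \eqref{eq:sandwich} also holds with $m_\sigma(y)$ in place of $m_\tau(x)$ and $u$ in place of $v$.

\textbf{Step 4: averaging.} Integrate the version of \eqref{eq:sandwich} for $m_\tau(x)$ over $w\in[u,2u]$, and the version for $m_\sigma(y)$ over $w\in[u,u+v]$. Shifting the argument of $\varphi$ by at most $2\eta$ changes an integral by $O(u\delta)$. Hence
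\begin{align*}
u\,m_\tau(x)&=\int_u^{2u}\big(\varphi(w+v)-\varphi(w)\big)\,dw+O(u\delta),\\
v\,m_\sigma(y)&=\int_u^{u+v}\big(\varphi(w+u)-\varphi(w)\big)\,dw+O(u\delta).
\end{align*}
Both integrals equal $\int_{2u}^{2u+v}\varphi-\int_u^{u+v}\varphi$. Therefore $m_\tau(x)-(v/u)\,m_\sigma(y)=O(\delta)$, which is \eqref{eq:goal}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:general}}
\begin{proof}
\textbf{For $a)$:} We replace each resource by one copy for each term of its price. So we may assume that $\tau_a=b_a\psi_a$ with $b_a>0$ and $\psi_a\in\F$. Take $\D$ from Lemma~\ref{lma:conformal} and put
\[
L=K_0\Big(1+\max\frac{\sum_ab_a|g_a|}{b_{a^*}|g_{a^*}|}\Big),
\]
where the maximum is over all $g\in\D$ and $a^*\in A$ with $g_{a^*}\ne0$. (If there is no such pair, the gap is zero.) Apply Lemma~\ref{lma:upper} with this $L$ and with $M=C(\tilde f)/\min_ab_a$. Let $\ell_a$ and $\delta_a$ be the numbers assigned to $(\psi_a,\tilde f_a)$, and put $v_a=\psi_a(\tilde f_a)$.

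Consider a $g\in\D'$ that changes some load. Let $a^*$ maximize $v_a$ among the resources with $g_a\ne0$. By \eqref{eq:VIg} and \eqref{eq:compat},
\begin{align*}
\sum_ab_a\ell_av_ag_a&=\ell_{a^*}\sum_ab_av_ag_a+\sum_ab_a(\ell_a-\ell_{a^*})v_ag_a\\
&\ge-K_0\sum_ab_a|g_a|(\delta_a+\delta_{a^*})\ge-L\sum_ab_a\delta_a|g_a|.
\end{align*}
We multiply by $t_g$ and sum over $\D'$. By \eqref{eq:conformal},
\[
\sum_ab_a\big(\ell_av_a\Delta_a+L\delta_a|\Delta_a|\big)\ge0.
\]
Summing \eqref{eq:growth} with the weights $b_a$ now gives $\Gap(d)\le K\,E(K_0M)$. Hence $\Gap(d)/C(\tilde f)=O\big(\omega(C(\tilde f))\big)$.

Some resource has a load of at least $\kappa T(d)$. By regular variation, $C(\tilde f)\ge\kappa\mu(T(d))$ for large $T(d)$. The function $\omega$ is non-increasing and tends to $0$. It also satisfies $\omega(\kappa M)\le\omega(M)/\kappa$ for $\kappa\le1$, because $E$ is non-decreasing. Both claims of $a)$ follow.

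\textbf{For $b)$:} We first show that some game over $\F$ with two parallel arcs has a positive gap at some volume. Suppose not. Equal arcs then show that each $h_\tau$ is midpoint convex, and hence convex. Let $x,y>0$ be points at which $h_\tau$ and $h_\sigma$ are differentiable and positive. The loads $(x,y)$ form an NE for the prices $\tau/\tau(x)$ and $\sigma/\sigma(y)$. This NE is optimal, so $h_\tau'(x)/\tau(x)=h_\sigma'(y)/\sigma(y)$. Thus all these ratios equal one constant $1+\rho$. Integration shows that each $\tau\in\F$ is a multiple of $x^\rho$ wherever it is positive, and by continuity everywhere. This is the excluded case.

Let $\Gamma$ be the disjoint union of this two-arc game, all test games, and one single arc for each $\tau\in\F$. Let $T$ be large and $N\ge\mu(T)$. We choose the volumes as follows.
\begin{itemize}
\item The two-arc game gets a fixed volume at which its gap is positive.
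\item One test game gets volumes with NE cost at most $K_1N$ and gap at least $G(K_1N)/2$.
\item The single arc that minimizes $\tau(T)$ gets the volume $T$.
\end{itemize}
All other volumes are zero. Costs and gaps add over the components. So $T(d)\ge T$ and $C(\tilde f)\le KN$, and Lemma~\ref{lma:lower} gives $\Gap(d)\ge\kappa E(N)$. Hence $\R_\Gamma(T)\ge\kappa E(N)/N$. Taking the supremum over $N\ge\mu(T)$ completes the proof.
\end{proof}

\subsection*{Proof of Corollaries~\ref{cor:monomials} and~\ref{cor:logpoly}}
\begin{proof}[Proof of Corollary~\ref{cor:monomials}]
Take $x_0=1$. The defects vanish and the markup of $x^q$ is $1+q$. So only pairs of exponents $q<q'$ contribute to $E$. Write $v=\tau(x)\le u=\sigma(y)$. The price with exponent $q$ is at most $N^{q/(q+1)}$, and hence so is $v$. We use \eqref{eq:Q}.

If $\tau$ has exponent $q'$, then $Q\le Kxv=Kv^{1+1/q'}$. If $\sigma$ has exponent $q'\ge1$, then $Q\le Kv^2u^{1/q'-1}\le Kv^{1+1/q'}$. In both cases,
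\[
Q\le KN^{1-\frac{q'-q}{q'(q+1)}}.
\]
If $\sigma$ has exponent $q'<1$, then
\[
Q\le Kv^2y^{1-q'}\le KN^{\frac{2q}{q+1}+\frac{1-q'}{1+q'}}=KN^{1-\frac{2(q'-q)}{(q+1)(q'+1)}}.
\]
Conversely, let $\tau$ and $\sigma$ have the exponents $q$ and $q'$, and put $x=N^{1/(q+1)}$. For $q'\ge1$, the load $y=x^{q/q'}$ attains the first bound up to a constant. For $q'<1$, the load $y=N^{1/(q'+1)}$ attains the second. Since $\gamma(P)\le1$, we obtain $E(N)=\Theta(N^{1-\gamma(P)})$. Finally, $\mu(T)=T^{1+\min P}$ for $T\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logpoly}]
The function $h$ is eventually convex. So, for $x\ge x_0$ with $x_0$ large,
\[
e(x)=0,\qquad \lambda(x)=1+\beta+\frac{\alpha x}{(1+x)\ln(1+x)},\qquad -\lambda'(x)=\Theta\Big(\frac1{x\ln^2x}\Big).
\]
Let $x_0\le x\le y$ with $h(y)\le N$, and put $\theta=N/h(x)\ge y/x$. Then $|\lambda(x)-\lambda(y)|\le K\ln\theta/\ln^2x$ and $\ln x=\Theta(\ln(N/\theta))$. By \eqref{eq:Q},
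\[
Q\le K\,\frac{N}{\theta}\cdot\frac{\ln^2\theta}{\ln^4(N/\theta)}.
\]
This is $O(N/\ln^4N)$ if $\theta\le\sqrt N$, and $O(\sqrt N\ln^2N)$ otherwise. The choice $y=2x$ with $h(y)=N$ gives $Q=\Theta(N/\ln^4N)$. So $\omega(M)=\Theta((\ln M)^{-4})$, and $\ln\mu(T)=\Theta(\ln T)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:bpr}}
\begin{proof}
\textbf{For $a)$:} The game is a game over $\{1,x^\beta\}$, and $\gamma(\{0,\beta\})=\min\{1,2\beta/(\beta+1)\}$. Since all $b_a$ are positive, $C(\tilde f)\ge\kappa T(d)^{\beta+1}$. Now apply Corollary~\ref{cor:monomials} and the first claim of Theorem~\ref{thm:general}~$a)$.

\textbf{For $b)$:} The scaled loads $z=(f_a/T)_{a\in A}$ range over a fixed polytope $Z$. Put $\eta=T^{-\beta}$ and $F(z)=\sum_ab_az_a^{\beta+1}/(\beta+1)$. The scaled NE load $\tilde z$ minimizes $F(z)+\eta\langle\alpha,z\rangle$ on $Z$, and
\[
S(z):=C(f)/T^{\beta+1}=(\beta+1)F(z)+\eta\langle\alpha,z\rangle.
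\]
Let $z^0$ minimize $F$ on $Z$, so that $F(z^0)>0$. Let $n(z)$ be the Euclidean norm of the positive part of $z^0-z$. Then, for all $z\in Z$,
\[
F(z)-F(z^0)\ge\kappa\,n(z)^2,\qquad \langle\alpha,z^0-z\rangle\le Kn(z).
\]
The second inequality uses $\alpha\ge0$. For the first, note that $\langle\nabla F(z^0),z-z^0\rangle\ge0$ and that each summand of $F$ lies above its tangent at $z_a^0$. If $z_a<z_a^0$, then $z_a^0>0$, and the summand exceeds its tangent by at least $\kappa(z_a^0-z_a)^2$.

The two inequalities give $S(z)\ge S(z^0)-K\eta^2$ on $Z$. For the NE, they give
\[
\kappa\,n(\tilde z)^2\le F(\tilde z)-F(z^0)\le\eta\langle\alpha,z^0-\tilde z\rangle\le K\eta\,n(\tilde z).
\]
So $n(\tilde z)=O(\eta)$, and $S(\tilde z)-S(z^0)\le\beta\big(F(\tilde z)-F(z^0)\big)=O(\eta^2)$. Since $S\ge F(z^0)$, this proves $b)$.

\textbf{Optimality.} Take two parallel arcs with prices $x^\beta$ and $1+x^\beta$. For a large volume $T$, both NE loads are asymptotic to $T/2$. The marginal cost of the first arc exceeds that of the second by exactly $\beta$, and the second derivatives of the arc costs are $O(T^{\beta-1})$ on $[T/4,T]$. Moving the amount $\kappa T^{1-\beta}$ therefore saves $\Omega(T^{1-\beta})$, and $\PoA-1=\Omega(T^{-2\beta})$. At volume $1$, the same game has a positive gap. Keeping this volume and adding a separate arc with price $x^\beta$ and volume $T$ gives $\PoA-1=\Omega(T^{-\beta-1})$.
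\end{proof}

\subsection*{Proof of Theorem~\ref{thm:log}}
\begin{proof}
Let $\tau(x)=\ln(1+x)$, $h(x)=x\tau(x)$ and $\tau_a=b_a\tau$. With $\zeta=(1+z)/(1+x)$, we have
\begin{align*}
h(z)-h(x)-(\tau(x)+1)(z-x)&=(1+x)(\zeta\ln\zeta-\zeta+1)-\ln\zeta\\
&\ge(\zeta-1)(\ln\zeta-1)\ge-2.
\end{align*}
Summing over the resources and using \eqref{eq:VI} and Lemma~\ref{lma:conformal}, we obtain
\[
\Gap(d)\le K-\sum_ab_a\Delta_a=K+\sum_{g\in\D'}t_g\big(W^-_g-W^+_g\big),
\]
where $W_g^\pm$ is the sum of $b_a|g_a|$ over all $a$ with $\pm g_a>0$. Only those $g$ with $W^+_g<W^-_g$ contribute a positive term. All loads are at most $KT(d)$, and $\tilde f_a\ge\kappa t_g$ whenever $g_a<0$. So \eqref{eq:VIg} gives
\[
W^-_g\ln(1+\kappa t_g)\le W^+_g\ln(1+KT(d)),
\]
and thus $t_g=O\big(T(d)^{W^+_g/W^-_g}\big)$. Since $\D$ is finite, $\Gap(d)=O(T(d)^{1-\gamma})$ for some $\gamma>0$. As $C(f^*)\ge\kappa T(d)$ for large $T(d)$, the first claim follows.

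For the second claim, take $\theta\in(0,1)$ with $\theta>1-\gamma$, and two parallel arcs with prices $\theta\ln(1+x)$ and $\ln(1+y)$. At volume $T$, the NE satisfies $1+y=(1+x)^\theta$, so $y=\Theta(T^\theta)$. The marginal cost of the second arc exceeds that of the first by $1-\theta+o(1)$. Moving an amount of at most $\kappa y$ changes both marginal costs by $O(\kappa)$. For a small fixed $\kappa$, moving $\kappa y$ therefore saves $\Omega(T^\theta)$. The total cost is $\Theta(T\ln T)$, and so $\R_\Gamma(T)=\Omega(T^{\theta-1}/\ln T)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMW}
M.~Beckmann, C.~B. McGuire, and C.~B. Winsten.
\newblock {\em Studies in the Economics of Transportation}.
\newblock Yale University Press, 1956.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
\newblock {\em Regular Variation}.
\newblock Cambridge University Press, 1987.

\bibitem{CCMS}
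R.~Colini-Baldeschi, R.~Cominetti, P.~Mertikopoulos, and M.~Scarsini.
\newblock When is selfish routing bad? The price of anarchy in light and heavy traffic.
\newblock {\em Operations Research}, 68(2):411--434, 2020.

\bibitem{CCS}
R.~Colini-Baldeschi, R.~Cominetti, and M.~Scarsini.
\newblock On the price of anarchy of highly congested nonatomic network games.
\newblock In {\em SAGT 2016}, LNCS 9928, pages 117--128, 2016.

\bibitem{CDS}
R.~Cominetti, V.~Dose, and M.~Scarsini.
\newblock The price of anarchy in routing games as a function of the demand.
\newblock {\em Mathematical Programming}, 203:531--558, 2024.

\bibitem{CSS}
J.~R. Correa, A.~S. Schulz, and N.~E. Stier-Moses.
\newblock A geometric approach to the price of anarchy in nonatomic congestion games.
\newblock {\em Games and Economic Behavior}, 64(2):457--469, 2008.

\bibitem{HS}
D.~S. Hochbaum and J.~G. Shanthikumar.
\newblock Convex separable optimization is not much harder than linear optimization.
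\newblock {\em Journal of the ACM}, 37(4):843--862, 1990.

\bibitem{Hyers}
D.~H. Hyers.
\newblock On the stability of the linear functional equation.
\newblock {\em Proceedings of the National Academy of Sciences USA}, 27:222--224, 1941.

\bibitem{KP}
E.~Koutsoupias and C.~Papadimitriou.
\newblock Worst-case equilibria.
\newblock In {\em STACS 1999}, LNCS 1563, pages 404--413, 1999.

\bibitem{NN}
C.~T. Ng and K.~Nikodem.
\newblock On approximately convex functions.
\newblock {\em Proceedings of the American Mathematical Society}, 118:103--108, 1993.

\bibitem{OHare}
S.~J. O'Hare, R.~D. Connors, and D.~P. Watling.
\newblock Mechanisms that govern how the price of anarchy varies with travel demand.
\newblock {\em Transportation Research Part B}, 84:55--80, 2016.

\bibitem{Rockafellar}
R.~T. Rockafellar.
\newblock The elementary vectors of a subspace of $\mathbb{R}^N$.
\newblock In {\em Combinatorial Mathematics and its Applications}, pages 104--127. University of North Carolina Press, 1969.

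\bibitem{Roughgarden}
T.~Roughgarden.
\newblock The price of anarchy is independent of the network topology.
\newblock {\em Journal of Computer and System Sciences}, 67(2):341--364, 2003.

\bibitem{RT}
T.~Roughgarden and \'E.~Tardos.
\newblock How bad is selfish routing?
\newblock {\em Journal of the ACM}, 49(2):236--259, 2002.

\bibitem{WSW}
J.~Wang, H.~Shao, and T.~Wu.
\newblock Regularity of the price of anarchy in routing games over the multivariate demand space.
\newblock arXiv:2610.16185, 2026.

\bibitem{Wardrop}
J.~G. Wardrop.
\newblock Some theoretical aspects of road traffic research.
\newblock {\em Proceedings of the Institution of Civil Engineers, Part II}, 1:325--378, 1952.

\bibitem{WM}
Z.~Wu and R.~H. M\"ohring.
\newblock A sensitivity analysis of the price of anarchy in nonatomic congestion games.
\newblock {\em Mathematics of Operations Research}, 2023. arXiv:2007.13979.

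\bibitem{WMCX}
Z.~Wu, R.~H. M\"ohring, Y.~Chen, and D.~Xu.
\newblock Selfishness need not be bad.
\newblock {\em Operations Research}, 69(2):410--435, 2021.

\bibitem{WMX}
Z.~Wu, R.~H. M\"ohring, and D.~Xu.
\newblock Selfishness need not be bad: a general proof.
\newblock arXiv:1805.07762, 2018.

\end{thebibliography}
\end{document}
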